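\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{mydef}{Definition}
\newtheorem{mythm}{Theorem}
\newtheorem{myprop}{Proposition}
\newtheorem{mylem}{Lemma}
\newtheorem{myrem}{Remark}

\begin{document}

\title{A short proof of decay to equilibrium for filament end densities in the lamellipodium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Manhart and Schmeiser proved that, in a model for branching, capping, and lateral flow of actin filament ends, a
positive steady state attracts all nontrivial solutions at an exponential rate. We give a short, self-contained proof
of their theorem. Their Lyapunov functional is embedded in a family of relative entropies, whose decay follows from
the tangent line inequality for convex functions. One member of the family keeps solutions away from zero, and a
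second one gives the exponential rate. Periodic and Dirichlet boundary conditions are treated together.
\end{abstract}

\medskip
\noindent
{\bf Key words: } actin, lamellipodium, relative entropy, exponential stability

\medskip
\noindent
{\bf AMS Subject classification: } 35B40, 35L50, 92C37

\section{Introduction}

Many cells crawl by pushing forward a flat sheet of actin filaments, the lamellipodium \cite{Small}. The growing ends
of the filaments touch its leading edge obliquely and therefore drift along it, some to the right and some to the
left. This is known as {\em lateral flow}. Ends of either kind create ends of the other kind by {\em branching}, and
they are removed by {\em capping}. A model of these processes was proposed by Grimm et al.\ \cite{Grimm}, and a variant
is part of the Filament Based Lamellipodium Model \cite{MOSS}.

This variant was analyzed by Manhart and Schmeiser \cite{MS}. Their main theorem says that, whenever a positive steady
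state exists, a weighted $L^2$-distance to it decays exponentially along every nontrivial solution. Their proof has two
main parts. First, the solution is bounded away from zero uniformly in time. This is done separately for the two types
of boundary conditions, and for Dirichlet conditions it needs a subsolution built from an explicit eigenfunction at
the bifurcation from zero. Second, the dissipation of the functional is computed, and its coercivity is shown by
splitting the state space into three regions and changing variables repeatedly.

Here both parts are replaced by one inequality, Lemma \ref{lem:entropy}. It rests on the observation that the ratio of
a density to its equilibrium value relaxes towards two targets with nonnegative rates: the corresponding ratio for the
other density, and the value $1$. As a consequence, every convex function of the ratios with minimum zero at $1$
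produces a Lyapunov functional. A truncated square gives the lower bound, and the full square gives the theorem. No
bifurcation analysis, eigenfunction, or smoothing of the data is needed.

The method is that of general relative entropy, developed for linear equations by Michel, Mischler, and Perthame
\cite{MMP1,MMP2}. In that theory it is also standard to obtain pointwise bounds from truncated entropies (see
\cite{Perthame}). It has been applied to other nonlinear population models, for example by Michel \cite{Michel} and
Coville \cite{Coville}. From \cite{MS} we take the quadratic functional, the change of variables with the resulting
notion of solution, and the idea of spreading positivity along alternating characteristics. Our contribution is the
form \eqref{eq:ratio} of the equations and the resulting inequality for all convex entropies. No result from the cited
works is used in the proofs.

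Section \ref{sec:model} states the model and the assumptions. In Section \ref{sec:positivity} the solution is
constructed and shown to be positive at one particular time. The entropy inequality and the decay theorem are proved
in Section \ref{sec:stability}.

\section{Formulation of the Model}
\label{sec:model}

Let $u(x,t)$ and $v(x,t)$ be the densities of right-moving and left-moving ends at position $x\in[0,1]$. In the
dimensionless form of \cite{MS} they satisfy
\begin{equation}\label{eq:main}
  \partial_t u+\partial_x(cu)=av-u\,,\qquad \partial_t v-\partial_x(cv)=au-v\,,\qquad a:=\frac{\alpha}{1+u+v}\,,
\end{equation}
where $c(x)$ is the speed of lateral flow and $\alpha>0$ measures branching against capping. We impose
$(u,v)=(u_0,v_0)$ at $t=0$ and either Dirichlet or periodic boundary conditions:
\begin{align*}
  &\text{(DBC)}\qquad u(0,t)=v(1,t)=0\,,\\
  &\text{(PBC)}\qquad u(0,t)=u(1,t)\,,\quad v(0,t)=v(1,t)\,.
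\end{align*}
The following is assumed throughout. The speed is continuous, with $0<\underline c\le c\le\overline c$, and it is
periodic in the case (PBC). The data $u_0,v_0$ are continuous and nonnegative, satisfy the boundary conditions, and
are not both identically zero.

As in \cite{MS}, the characteristics are straightened by using the travel time as the space variable:
$$
  y=\int_0^x\frac{\dd\xi}{c(\xi)}\in[0,\ell]\,,\qquad \ell:=\int_0^1\frac{\dd\xi}{c(\xi)}\,,\qquad U=cu\,,\qquad V=cv\,.
$$
Note that $y/x$ and $(\ell-y)/(1-x)$ lie between $1/\overline c$ and $1/\underline c$. All functions of $x$ are also
regarded as functions of $y$, extended periodically in the case (PBC). With the derivatives
$D_\pm=\partial_t\pm\partial_y$ along the lines of velocity $\pm1$, the system becomes
\begin{equation}\label{eq:UV}
  D_+U=aV-U\,,\qquad D_-V=aU-V\,.
\end{equation}

\section{Mild Solutions and Their Positivity}
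\label{sec:positivity}

\begin{mydef}
A mild solution is a pair $(u,v)$ of nonnegative continuous functions on $[0,1]\times[0,\infty)$ such that, with
$U_0=cu_0$ and $V_0=cv_0$,
\begin{equation}\label{eq:mild}
\begin{aligned}
  U(y,t)&=e^{-r_+}U_0(y-r_+)+\int_0^{r_+}e^{-s}(aV)(y-s,t-s)\dd s\,,\\
  V(y,t)&=e^{-r_-}V_0(y+r_-)+\int_0^{r_-}e^{-s}(aU)(y+s,t-s)\dd s\,.
\end{aligned}
\end{equation}
Here $r_\pm=t$ for (PBC), whereas $r_+=\min\{t,y\}$ and $r_-=\min\{t,\ell-y\}$ for (DBC).
\end{mydef}

For a mild solution the directional derivatives $D_+U$ and $D_-V$ exist, are continuous, and satisfy \eqref{eq:UV}.
We shall need no other regularity.

\begin{myprop}\label{prop:existence}
There is a unique mild solution, and it is bounded. For (DBC) it satisfies $U\le\alpha\overline c\,y$ and
$V\le\alpha\overline c\,(\ell-y)$ for $t\ge\ell$.
\end{myprop}

\begin{proof}
For $U,V\ge0$ the term $aV=\alpha cV/(c+U+V)$ takes values in $[0,\alpha\overline c]$ and has Lipschitz constant
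$\alpha$ in each of $U$ and $V$. The same is true of $aU$. Hence the right hand side of \eqref{eq:mild} is a
contraction, with constant $2\alpha/(1+2\alpha)$, on the nonnegative continuous pairs with finite norm
$\sup e^{-2\alpha t}\max\{|U|,|V|\}$. The bounds follow for any mild solution by inserting
$aU,aV\le\alpha\overline c$ in \eqref{eq:mild}, since for (DBC) and $t\ge\ell$ the first terms vanish.
\end{proof}

\begin{myprop}\label{prop:positivity}
For (PBC) the functions $U(y,\ell)$ and $V(y,\ell)$ have positive infima on $0<y<\ell$. For (DBC) the same holds for
$U(y,\ell)/y$ and $V(y,\ell)/(\ell-y)$.
\end{myprop}

\begin{proof}
We work in the strip $[0,\ell]\times[0,\infty)$, where $D_+(e^tU)=e^taV\ge0$ and $D_-(e^tV)=e^taU\ge0$. Thus, if
$U+V>0$ at some point, then $U>0$ at all later points of the line of velocity $1$ through it, and $V>0$ at all later
points of the line of velocity $-1$. In particular, positivity of $U+V$ is passed on along every polygonal path in the
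strip with velocities $\pm1$.

Choose $y_0\in(0,\ell)$ with $(U_0+V_0)(y_0)>0$. Such paths lead from $(y_0,0)$ to every point $(y,t)$ with
$t\ge t_0:=\max\{y_0,\ell-y_0\}$: run straight to $y$ and zigzag for the remaining time. So $U+V>0$ for $t\ge t_0$.
Since $t_0<\ell$, one further step gives $U(y,\ell)>0$ for $0<y\le\ell$ and $V(y,\ell)>0$ for $0\le y<\ell$. This
settles the case (PBC). For (DBC) it remains to note that, by \eqref{eq:mild},
$$
  \lim_{y\to0}\frac{U(y,\ell)}{y}=(aV)(0,\ell)>0\,,\qquad
  \lim_{y\to\ell}\frac{V(y,\ell)}{\ell-y}=(aU)(\ell,\ell)>0\,. \qedhere
$$
\end{proof}

\section{Exponential Stability of Positive Steady States}
\label{sec:stability}

As in the theorem of \cite{MS}, we suppose that \eqref{eq:main} has a continuous stationary solution
$(\bar u,\bar v)$, satisfying the boundary conditions and, with constants $m,M>0$,
\begin{equation}\label{eq:steady}
  m\le\bar u,\ \bar v\le M\quad\text{for (PBC)}\,,\qquad
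  m\le\frac{\bar u}{x},\ \frac{\bar v}{1-x}\le M\quad\text{for (DBC)}\,.
\end{equation}
Let $\bar U$, $\bar V$, $\bar a$ be the corresponding values of $U$, $V$, $a$. The stationary equations
$\partial_y\bar U=\bar a\bar V-\bar U$ and $-\partial_y\bar V=\bar a\bar U-\bar V$ show that $\bar U,\bar V$ are
continuously differentiable, with
\begin{equation}\label{eq:weight}
  \partial_y(\bar U\bar V)=\bar a\,(\bar V^2-\bar U^2)\,.
\end{equation}
For $0<y<\ell$ we set
$$
  p:=\frac{u}{\bar u}=\frac{U}{\bar U}\,,\qquad q:=\frac{v}{\bar v}=\frac{V}{\bar V}\,,\qquad
  k:=\frac{\alpha}{(1+u+v)(1+\bar u+\bar v)}\,,
$$
and we consider the relative entropies
$$
  \mathcal H_\Phi(t):=\frac12\int_0^\ell\bar U\bar V\big(\Phi(p)+\Phi(q)\big)\dd y\,.
$$
Since $\dd x=c\dd y$, the choice $\Phi(s)=(s-1)^2$ gives the Lyapunov functional of \cite{MS},
\begin{equation}\label{eq:H}
  \mathcal H(t):=\frac12\int_0^1c\left(\frac{\bar v}{\bar u}(u-\bar u)^2+\frac{\bar u}{\bar v}(v-\bar v)^2\right)\dd x\,.
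\end{equation}

\begin{mylem}\label{lem:entropy}
Let $\Phi\in\mathcal C^1(\mathbb R)$ be convex and nonnegative with $\Phi(1)=0$, and let $p,q$ be bounded on
$(0,\ell)\times[T,\infty)$ for some $T\ge0$. Then $\mathcal H_\Phi\in\mathcal C^1([T,\infty))$ and
\begin{equation}\label{eq:entropy}
  \frac{\dd\mathcal H_\Phi}{\dd t}\le
  -\frac12\int_0^\ell k\,(u\bar U+v\bar V)\big(\bar U\Phi(p)+\bar V\Phi(q)\big)\dd y\le0\,.
\end{equation}
\end{mylem}

\begin{proof}
By \eqref{eq:UV} and its stationary version,
$$
  \bar U D_+p=aV-\bar a\bar Vp=\bar a\bar V(q-p)+(a-\bar a)V\,.
$$
Since $a-\bar a=k(\bar u-u+\bar v-v)$, the last term equals $kv\big(\bar U(1-p)+\bar V(1-q)\big)$. Writing
$1-q=(1-p)-(q-p)$, we arrive at
\begin{equation}\label{eq:ratio}
  \bar U D_+p=(\bar a-kv)\bar V\,(q-p)+kv(\bar U+\bar V)\,(1-p)\,.
\end{equation}
The coefficients of $q-p$ and $1-p$ are nonnegative, because $\bar a-kv=k(1+u)$. We multiply by $\bar V\Phi'(p)$ and
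use the tangent line inequalities
$$
  \Phi'(p)(q-p)\le\Phi(q)-\Phi(p)\,,\qquad \Phi'(p)(1-p)\le-\Phi(p)\,.
$$
Together with \eqref{eq:weight}, this gives for $E_+:=\bar U\bar V\Phi(p)$
\begin{align*}
  D_+E_+&=\bar a(\bar V^2-\bar U^2)\Phi(p)+\bar V\Phi'(p)\,\bar UD_+p\\
  &\le\bar a(\bar V^2-\bar U^2)\Phi(p)+(\bar a-kv)\bar V^2\big(\Phi(q)-\Phi(p)\big)-kv\bar V(\bar U+\bar V)\Phi(p)\\
  &=\bar a\big(\bar V^2\Phi(q)-\bar U^2\Phi(p)\big)-kv\bar V\big(\bar U\Phi(p)+\bar V\Phi(q)\big)\,.
\end{align*}
Exchanging the two families, we get for $E_-:=\bar U\bar V\Phi(q)$
$$
  D_-E_-\le\bar a\big(\bar U^2\Phi(p)-\bar V^2\Phi(q)\big)-ku\bar U\big(\bar U\Phi(p)+\bar V\Phi(q)\big)\,.
$$
When the two inequalities are added, the terms with $\bar a$ cancel. Therefore \eqref{eq:entropy} follows once we
know that
\begin{equation}\label{eq:derivative}
  \frac{\dd}{\dd t}\int_0^\ell E_\pm\dd y=\int_0^\ell D_\pm E_\pm\dd y\,,
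\end{equation}
with a right hand side that is continuous in $t$.

As $p$ and $q$ are bounded, the formulas above show that $D_\pm E_\pm$ is bounded and continuous on
$(0,\ell)\times[T,\infty)$, which gives this continuity. Moreover, $E_\pm$ extends to a continuous function that is
$\ell$-periodic in $y$. For (DBC) this is because $\bar U\bar V$ vanishes at both ends of the interval. A
characteristic meets $\ell\mathbb Z$ only at isolated times, so
$$
  E_\pm(y\pm t,t)-E_\pm(y\pm T,T)=\int_T^t(D_\pm E_\pm)(y\pm s,s)\dd s\,.
$$
Integrating over one period in $y$ and differentiating in $t$ yields \eqref{eq:derivative}.
\end{proof}

The first application turns positivity at the single time $\ell$ into a bound for all later times.

\begin{mylem}\label{lem:bounds}
For $T=\ell$ there are constants $\theta,\Theta>0$ such that
\begin{equation}\label{eq:bounds}
  \theta\le p,\,q\le\Theta\qquad\text{in }(0,\ell)\times[T,\infty)\,.
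\end{equation}
\end{mylem}

\begin{proof}
The upper bound follows from Proposition \ref{prop:existence} and \eqref{eq:steady}. By Proposition
\ref{prop:positivity} and \eqref{eq:steady}, there is $\theta\in(0,1]$ such that $p,q\ge\theta$ at $t=\ell$. For
$\Phi(s)=(\theta-s)_+^2$ this means $\mathcal H_\Phi(\ell)=0$. By Lemma \ref{lem:entropy}, $\mathcal H_\Phi$ stays
zero, so $p,q\ge\theta$ for all $t\ge\ell$.
\end{proof}

The second application is the main result.

\begin{mythm}\label{thm:decay}
Under the assumptions of Section \ref{sec:model}, let $(u,v)$ be the mild solution of \eqref{eq:main} with (PBC) or
(DBC), and let $(\bar u,\bar v)$ be a stationary solution satisfying \eqref{eq:steady}. Let $T\ge0$ be any time for
which \eqref{eq:bounds} holds with some $\theta,\Theta>0$; by Lemma \ref{lem:bounds}, every
$T\ge\int_0^1\dd x/c(x)$ is such a time. Then the functional \eqref{eq:H} satisfies
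$$
  \mathcal H(t)\le e^{-\gamma(t-T)}\,\mathcal H(T)\quad\text{for }t\ge T\,,\qquad\text{with}\quad
  \gamma=\frac{\alpha\theta m}{2(1+2M)(1+2\Theta M)}>0\,.
$$
\end{mythm}

\begin{proof}
For both boundary conditions, \eqref{eq:steady} implies $\bar u+\bar v\le2M$ and $\max\{\bar u,\bar v\}\ge m/2$.
With \eqref{eq:bounds} we obtain
$$
  k\ge\frac{\alpha}{(1+2M)(1+2\Theta M)}\,,\qquad
  u\bar U+v\bar V\ge\theta(\bar u\bar U+\bar v\bar V)\ge\frac{\theta m}{2}\max\{\bar U,\bar V\}\,.
$$
Hence the integrand in \eqref{eq:entropy} is at least $\gamma\,\bar U\bar V\big(\Phi(p)+\Phi(q)\big)$. For
$\Phi(s)=(s-1)^2$, Lemma \ref{lem:entropy} thus gives $\dd\mathcal H/\dd t\le-\gamma\mathcal H$ for $t\ge T$.
\end{proof}

\begin{myrem}
Theorem \ref{thm:decay} contains \cite[Theorem 1]{MS}, with the same $T$. There, $T$ is a time from which on the
bounds of \cite[Lemma 2]{MS} hold. For (PBC) these are positive constant lower bounds for $u$ and $v$. For (DBC) they
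read, in our notation,
$$
  A\sin\frac{b_0y}{\ell}\le u\le Bx\,,\qquad A\sin\frac{b_0(\ell-y)}{\ell}\le v\le B(1-x)\,,
$$
with $A,B>0$ and a fixed $b_0\in(\pi/2,\pi)$. The two sines lie between positive multiples of $x$ and of $1-x$,
respectively. By \eqref{eq:steady} and the boundedness of the solution, these bounds are therefore equivalent to
\eqref{eq:bounds} in both cases. The further hypotheses of \cite{MS}, that $\alpha$ exceeds the bifurcation value and
that $\bar u,\bar v$ are of class $\mathcal C^1$, were not needed above.
\end{myrem}

\end{document}
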